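\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
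\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\Csp}{\mathbf{Cob}^{\mathrm{sp}}}
\newcommand{\Cor}{\mathbf{Cob}^{\mathrm{or}}}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Extended TQFTs From Braided Tensor Categories]{Extended TQFTs From Arbitrary Finite Braided Tensor Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finite braided tensor category over an algebraically closed field of characteristic other than 2 is the circle category of a 3-dimensional once-extended TQFT. The category need not be non-degenerate, ribbon, or unimodular. The theory is linear over the M\"uger center, and is defined on admissible spin cobordisms between bounding circles and surfaces. Spin structures can be dispensed with exactly when the category has a ribbon twist that is trivial on transparent objects.
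\end{abstract}

\maketitle

\section{Introduction}

This paper is about the hypotheses needed to turn a braided category into a 3-dimensional Extended Topological Quantum Field Theory (ETQFT). De Renzi \cite[Theorem~1.1]{D21} associated with every modular category $\cC$, semisimple or not, an ETQFT whose circle category is $\Proj(\cC)$, and he later improved the construction so as to obtain the whole of $\cC$ \cite{D26}. We show that modularity can be dropped altogether, once source and target are adapted to the category.

Let us explain what this means. If $\cS$ is a symmetric tensor category, an \textit{ETQFT over $\cS$} is a symmetric monoidal 2-functor from a 2-category of cobordisms to the 2-category $\Alg(\cS)$ of algebras and bimodules in $\cS$. Its \textit{circle category} consists of the modules over the algebra assigned to the circle, with the braided monoidal structure induced by discs and pants. When $\cS=\Vect_\Bbbk$, this target is equivalent to the 2-category of finite linear categories and right exact functors.

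Our source $\Csp$ is a 2-category of spin cobordisms, equipped with the usual Lagrangians and signature defects. Its circles are the bounding ones, each component of its surfaces bounds after capping, and each component of its 3-manifolds meets the incoming boundary. For a ribbon category $\cC$ there is a larger, decorated version $\Csp_\cC$, in which a component may instead contain an edge with a projective label. No admissibility condition is imposed on marked points. The versions without spin structures are denoted $\Cor$ and $\Cor_\cC$. See Section~\ref{S:source} for the definitions.

\begin{theorem}\label{T:main}
Let $\cC$ be any finite braided tensor category over an algebraically closed field of characteristic other than $2$, and let $\cE$ be its M\"uger center. Then there exists an ETQFT
\[
\bfZ_\cC:\Csp\to\Alg(\cE)
\]
whose circle category is braided equivalent to $\cC$. If $\cC$ is ribbon, such an ETQFT exists on all of $\Csp_\cC$.
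\end{theorem}

We also determine exactly when spin structures are unnecessary.

\begin{theorem}\label{T:oriented}
Let $\cC$ be a finite braided tensor category over an algebraically closed field of any characteristic. Then $\cC$ is the circle category of an ETQFT defined on $\Cor$, over some symmetric tensor category, if and only if it admits a ribbon twist that is the identity on $\cE$. Every such twist yields an ETQFT $\Cor_\cC\to\Alg(\cE)$ with circle category $\cC$.
\end{theorem}

Modular categories are the ribbon categories with $\cE=\Vect_\Bbbk$, and we deduce the statement of \cite[Theorem~1.1]{D21} in Section~\ref{S:oriented}. Among the categories covered by Theorem~\ref{T:main} are:
\begin{itemize}
\item representations of Drinfeld doubles without a ribbon element \cite{KR93};
\item slightly degenerate categories coming from quantum groups \cite{N23};
\item mixed Verlinde categories in odd characteristic, whose M\"uger centers in general have no fiber functor to super vector spaces \cite{De24}.
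\end{itemize}

The main algebraic step is to prove that the integral of a certain Hopf algebra in $\cC$ is defined on the tensor unit. For a twist that is trivial on $\cE$, this follows from the non-vanishing of a Gauss sum. In general there is no Gauss sum, and we argue with traces on the Drinfeld center. As a consequence, $\cC$ and $\cE$ have the same distinguished invertible object (Corollary~\ref{C:unimodular}), which extends the theorem that factorizable categories are unimodular \cite{ENO04}.

This step is the only one that excludes characteristic 2, and we do not know whether it holds there. We also make no claim about non-bounding circles, or about surfaces of Arf invariant one.

\subsection{Survey of previous literature}

Semisimple modular categories give TQFTs by \cite{T94}, and their extensions to circles are the subject of \cite{BDSV15}. In the non-semisimple case, Lyubashenko's invariants \cite{L94} were extended to connected surfaces in \cite{KL01}, and to TQFTs on admissible cobordisms in \cite{DGGPR19}. Extensions to circles are due to De Renzi \cite{D21,D26} and, using a conjectural presentation of the source, to Lagiotis \cite{La25}. Hofer and Runkel \cite{HR24} extracted a modular functor from the same TQFTs. All of these field theories require a modular category.

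Some degenerate semisimple categories can be made modular by the procedure of Brugui\`eres \cite{B00} and M\"uger \cite{M00}. Spin TQFTs were obtained from the Kauffman bracket by Blanchet and Masbaum \cite{BM96}. Closest to us on the topological side is the work of Sawin \cite{Sa02}, who developed a Kirby calculus for even links. He used it to define invariants of closed spin 3-manifolds from semisimple ribbon categories with odd transparent objects, and from factorizable Hopf algebras that need not be ribbon. On the algebraic side, we rely on D\'ecoppet's relative version \cite{De25} of Shimizu's non-degeneracy theorem \cite{Sh19}.

\subsection{Outline of the construction}

We first suppose that $\cC$ is ribbon, with an arbitrary twist. In Section~\ref{S:TQFT} we define an invariant of closed decorated spin 3-manifolds whose graphs may have loose transparent edges. Its values are morphisms of $\cE$, so the universal construction of \cite{BHMV95} produces objects of $\cE$. These are computed in Section~\ref{S:gluing}, by adapting the red-to-blue and cutting techniques of \cite{DGGPR19}. In Section~\ref{S:monoidality} we pass to circles by capping boundaries with marked discs, an idea taken from \cite{HR24}. In Section~\ref{S:image} we find that:
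\begin{enumerate}
\item a disc with a point labeled by $X$ gives the object $X$;
\item the opposite disc gives the largest transparent quotient functor $\cC\to\cE$;
\item a pair of pants gives the tensor product;
\item a one-holed torus gives the coend of $\cC$ relative to $\cE$.
\end{enumerate}
The ribbon hypothesis is removed in the same section.

\subsection*{Conventions}
The field $\Bbbk$ is algebraically closed. Tensor categories are as in \cite{EGNO15}, and are treated as strict. The term 2-category means bicategory. Manifolds are compact and oriented.

\section{Spin TQFTs from finite ribbon categories}\label{S:TQFT}

Until Section~\ref{S:braided}, $\cC$ is a finite ribbon category with braiding $c$, double braiding $m_{X,Y}=c_{Y,X}c_{X,Y}$, twist $\theta$, and projective generator $G$.

\subsection{The relative coend}\label{S:coend}

An object $e$ is \textit{transparent} if $m_{e,X}=\id$ for all $X$. Transparent objects form the M\"uger center $\cE$, a symmetric tensor subcategory closed under subquotients. We reserve the letter $e$ for them. They satisfy $\theta_e^2=\id$.

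Let $R(X)$ be the largest transparent subobject of $X$, and $Q(X)$ its largest transparent quotient. The functors $R$ and $Q$ are right and left adjoint to the inclusion of $\cE$. They commute with tensoring by transparent objects, and are exchanged by duality. We use the same letter for a morphism $e\to X$ and for its factorization through $R(X)$, and likewise for $Q$.

The internal Hom of $\cC$ over $\cE$ is $[X,Y]=R(Y\ot X^*)$. The algebra $A=[G,G]$ acts on $G$ on the left and on $G^*$ on the right. Since every $e\ot G$ is projective, $[G,\_]$ is exact. By \cite[Theorem~7.10.1]{EGNO15} it is an equivalence from $\cC$ to the category $\cE_A$ of right $A$-modules, and
\begin{equation}\label{E:Morita}
[G,X]\ot_A G\cong X.
\end{equation}

The coend $\cF=\int^X X^*\ot X$, with structure morphisms $i_X$, is a Hopf algebra with unit $\eta=i_\one$, antipode $S$, and Hopf pairing $\omega$ \cite{L94,KL01}, where
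\begin{align*}
\mu(i_X\ot i_Y)&=i_{X\ot Y}(c_{X^*\ot X,Y^*}\ot\id_Y), & \varepsilon i_X&=\ev_X,\\
\omega(i_X\ot i_Y)&=(\ev_X\ot\ev_Y)(\id\ot m_{X,Y^*}\ot\id), &
\Delta i_X&=(i_X\ot i_X)(\id\ot\coev_X\ot\id).
\end{align*}
The \textit{relative coend} $\cL$ is the largest quotient of $\cF$ in which
\begin{equation}\label{E:balanced}
i_{e\ot X}=i_X(\id_{X^*}\ot\ev_e\ot\id_X)
\end{equation}
for all $e$ and $X$. Equivalently, it is the quotient by the ideal generated by the augmentation ideal of the coend of $\cE$. D\'ecoppet \cite{De25} proved that $\cL$ is a Hopf algebra to which $\omega$ descends, and that $\omega$ is non-degenerate on $\cL$.

Put $\rho_X=(\id\ot i_X)(\coev_X\ot\id):X\to X\ot\cL$. If $\rho_X=\id\ot\eta$, the formula for $\omega$ shows that $X$ is transparent. Through $\rho$, morphisms $\cL\to Y$ correspond to natural transformations $\xi_X:X\to X\ot Y$ with $\xi_{e\ot X}=\id_e\ot\xi_X$. By \eqref{E:Morita}, these correspond to $A$-linear morphisms $G\to G\ot Y$. Therefore $i_G$ induces an isomorphism
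\begin{equation}\label{E:L}
G^*\ot_A G\cong\cL.
\end{equation}

By the theory of integrals for braided Hopf algebras \cite{BKLT00}, there are an invertible object $\alpha$ and non-zero morphisms $\Lambda:\alpha\to\cL$ and $\lambda:\cL\to\alpha$ such that
\[
\mu(\Lambda\ot\id)=\Lambda\ot\varepsilon,\qquad(\id\ot\lambda)\Delta=\eta\ot\lambda.
\]
They are universal with these properties, $\lambda\Lambda$ is non-zero, and the pairing $\lambda\mu$ and the copairing $\Delta\Lambda$ are non-degenerate. By the second identity, the natural transformation $\lambda_X=(\id\ot\lambda)\rho_X$ takes values in $R(X)\ot\alpha$.

\begin{proposition}\label{P:alpha}
If $\operatorname{char}\Bbbk\neq2$, or if $\theta$ is the identity on $\cE$, then $\alpha\cong\one$.
\end{proposition}

We prove this in Appendix~\ref{A:alpha}, and take $\alpha=\one$ from now on. Dinaturality gives $(\id\ot f)\Delta=(f\ot\id)\Delta$ for every $f:\cL\to\one$. Hence cointegrals are two-sided, and so are integrals, because $\omega$ identifies $\cL$ with its dual. We rescale so that
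\[
\lambda=\omega(\id\ot\Lambda),\qquad\lambda\Lambda=1.
\]
The image of $\lambda_X$ is transparent, so $\lambda_X$ induces a morphism
\[
N_X:Q(X)\to R(X).
\]
It is natural, and compatible with tensoring by transparent objects on either side.

\begin{lemma}\label{L:norm}
If $P$ is projective, then $N_P$ is invertible. Moreover, $S\Lambda=\Lambda$.
\end{lemma}

\begin{proof}
Since $P$ is projective, there is a morphism
\begin{equation}\label{E:lift}
h_P:P\to G^*\ot G\ot P\quad\text{with}\quad(i_G\ot\id)h_P=\Lambda\ot\id_P.
\end{equation}
Write $\lambda_G=jr$, where $r:G\to I$ is an epimorphism and $I$ is transparent. Applying $\lambda$ to \eqref{E:lift} gives $\id_P=(\ev_I(j^*\ot r)\ot\id_P)h_P$. Let $u:R(P)\to P$ be the inclusion, $q$ the cokernel of $\lambda_P$, and $h:G\ot R(P)\to I\ot P$ the transpose of $(\id\ot r\ot\id)h_Pu$. Naturality gives
\[
h(\lambda_G\ot\id)=h\lambda_{G\ot R(P)}=\lambda_{I\ot P}h=(\id\ot\lambda_P)h.
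\]
As $r$ is an epimorphism, $(\id\ot q)h(j\ot\id)=0$. The partial trace of this morphism over $I$ is $qu$. So $qu=0$, and $N_P$ is an epimorphism.

Since $\lambda S$ is a cointegral, it equals $s\lambda$ for some $s\in\Bbbk^\times$. This means that $(\lambda_{X^*})^*=s\lambda_X$. Applying the first step to $P^*$ thus shows that $N_P$ is a monomorphism.

Finally, since $\lambda_X$ and $\lambda_Y$ have transparent images,
\[
\lambda_{X\ot Y}(\lambda_X\ot\id)=\lambda_X\ot\lambda_Y=\lambda_{X\ot Y}(\id\ot\lambda_Y).
\]
Take $X=G^*$ and $Y=G$. As $N_{G^*\ot G}$ is a monomorphism, we get $\ev_G(\lambda_{G^*}\ot\id)=\ev_G(\id\ot\lambda_G)$, so $s=1$. The integral $S\Lambda$ then satisfies $\lambda S\Lambda=1$, and equals $\Lambda$.
\end{proof}

\subsection{Bichrome graphs}\label{S:graphs}

Let $M$ be a spin 3-manifold. A point of an oriented framed curve determines a frame of $M$, and a lift of this frame to the spin structure will be called a \textit{spin frame}. A framed knot is \textit{even} if the spin structure extends over a 4-dimensional 2-handle attached along it. In $S^3$, this says that its framing is even.

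A \textit{bichrome graph} in $M$ is the disjoint union of a blue $\cC$-labeled ribbon graph and of a red oriented framed link with even components. It is \textit{admissible} if some blue edge has a projective label. In proofs we allow two more features.
\begin{itemize}
\item An \textit{end} is a univalent interior vertex of an edge with transparent label, equipped with a spin frame. It is an \textit{input} if the edge starts there, and an \textit{output} otherwise.
\item A red component may carry one \textit{coaction vertex}, where a blue edge labeled by $\cL$ starts.
\end{itemize}

We evaluate a graph $T\subset D^2\times I$ as follows. Join inputs to the bottom and outputs to the top, by ribbons along which their spin frames are carried to the standard one. Two choices differ by crossing changes and by an even number of twists, and transparent objects detect neither. Next, join each red component to the bottom by a band, attached just before its coaction vertex if it has one. Cut along these bands, label the resulting arcs by variables $X_1,\dots,X_n$, and label coaction vertices by $\rho_{X_j}$.

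The Reshetikhin--Turaev functor \cite{RT90} now gives a family of morphisms which is dinatural in each $X_j$. It satisfies \eqref{E:balanced}, because a transparent strand parallel to an even arc can be pulled off and straightened. So it factors through a morphism $f$ whose source has a factor $\cL^{\ot n}$. We define $F(T)$ by composing $f$ with $\Lambda^{\ot n}$. For $\cE=\Vect_\Bbbk$ this is the recipe of \cite{L94,DGGPR19}.

\begin{lemma}\label{L:moves}
The morphism $F(T)$ is an isotopy invariant, compatible with composition and tensor product. If $K$ is a red component without vertex, then $F(T)$ is unchanged by:
\begin{enumerate}
\item reversing $K$, or sliding any other edge over $K$;
\item erasing $K$ together with a red $0$-framed meridian of $K$;
\item labeling $K$ by $G$, cutting it along a band that leads to an edge with projective label $P$, and attaching it to that edge through the coupon $h_P$ of \eqref{E:lift}.
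\end{enumerate}
A red $0$-framed meridian of an edge labeled by $X$ evaluates to $\lambda_X$. Joining an output to an input by a ribbon that matches their spin frames has the effect of the partial trace of the symmetric category $\cE$.
\end{lemma}

\begin{proof}
The order of the feet of the bands is irrelevant, by naturality of the braiding with respect to $\Lambda$. Let $b$ and $b'$ be two bands for one component. We may suppose that they reach it at the same point. Pushing a finger of $b'$ back along $b$ shows that $b'$ is isotopic to a band which follows first an arc $\gamma$ with both feet on the bottom, and then $b$. Cut along $b$, and regard $\gamma$ as one more arc with a variable label. We get a morphism $g$ whose source has a factor $\cL\ot\cF$. If $\rho'_X:X\to X\ot\cF$ is the universal coaction, its naturality shows that the morphisms $f$ for $b$ and $b'$ are $g(\id\ot\eta)$ and $g\rho'_\cL$. They agree on $\Lambda$, since $\rho'_\cL\Lambda=\Lambda\ot\eta$. The first claim follows.

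Reversing $K$ replaces $\Lambda$ by $S\Lambda$. Sliding an edge labeled by $X$ over $K$ replaces $\ev_X\ot\Lambda$ by $\mu(i_X\ot\Lambda)$, which is the same morphism. For a red edge we let $X$ be its variable. The claim on meridians is the identity $\lambda=\omega(\id\ot\Lambda)$. Hence a meridian of $K$ replaces $\Lambda$ by $(\id\ot\lambda)\Delta\Lambda=\eta$, which gives (ii). For (iii), pull the coupon down to the bottom and apply \eqref{E:lift}. Finally, the symmetric partial trace closes a strand by $\coev_e$ and $\ev_ec_{e,e^*}$. This ribbon has turning number zero, so it matches standard spin frames.
\end{proof}

Let $T\subset S^3$ be admissible, and let $e$ and $e'$ be the tensor products of the labels of its inputs and of its outputs. Removing a small ball around a point of an edge with projective label $P$ leaves a graph that evaluates to some $w:P\ot P^*\ot e\to e'$. We set
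\[
F'(T)=w\,N^{-1}_{P\ot P^*\ot e}\,(\coev_P\ot\id_e):e\to e'.
\]
Here $N^{-1}$ plays the role of the modified trace.

\begin{lemma}\label{L:renormalized}
The morphism $F'(T)$ is independent of the chosen point. If $T$ is the composite of graphs evaluating to $u:e\to P$ and $v:P\to e'$, with $P$ projective, then $F'(T)=vN_P^{-1}u$.
\end{lemma}

\begin{proof}
Given points labeled by $P$ and $P'$, join their balls by a tube that misses $T$. The complement evaluates to some $w'$. By naturality of $N$, both points give $w'N^{-1}(\coev_P\ot\coev_{P'}\ot\id_e)$. For the second claim, cutting the middle edge gives $w=vf$ with $f=\id_P\ot\ev_P(\id\ot u)$. We conclude by naturality, since $f(\coev_P\ot\id_e)=u$.
\end{proof}

In particular, $F'$ is invariant under the moves of Lemma~\ref{L:moves}, and under skein relations performed away from some point of a projective edge.

\subsection{3-Manifold invariants}\label{S:invariants}

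Surgery on an even link $L\subset S^3$ gives a spin manifold, and every closed connected spin 3-manifold arises in this way. We write $\sigma(L)$ for the signature of $L$. We need Sawin's theorem \cite{Sa02} in the following case only: two even links with the same signature, both of which present $S^3$, are related by handle slides and by insertions and deletions of an even component together with a 0-framed meridian.

By Lemma~\ref{L:moves}, the scalar $F(K)$ of an even link $K$ presenting $S^3$ therefore depends only on $\sigma(K)$. These signatures form a subgroup of $\mathbb{Z}$, on which $F$ defines a homomorphism to $\Bbbk^\times$. We fix $\delta\in\Bbbk^\times$ such that $F(K)=\delta^{\sigma(K)}$ for all such $K$.

\begin{proposition}\label{P:invariant}
Let $\bM=(M,T,n)$ consist of a closed connected spin $3$-manifold, an admissible graph, and an integer. If $L$ is an even surgery presentation of $M$, then
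\[
\langle\bM\rangle=\delta^{n-\sigma(L)}F'(L\cup T)
\]
is a morphism of $\cE$ that depends only on $\bM$.
\end{proposition}

\begin{proof}
On the exterior of $L$, the spin structures of $M$ and $S^3$ are identified up to a global sign. Changing this sign conjugates $F'$ by $\theta$, which has no effect. For fixed $L$, isotopies of $T$ in $M$ are realized by slides over $L$, so they preserve $F'(L\cup T)$. If $K$ presents $S^3$, any graph can be moved into a small ball, and so the presentation $K$ gives the same value as the empty one.

Now let $L$ and $L'$ both present $M$. Let $L^\vee\subset M$ be the link dual to $L$, which is even, and on which surgery gives back $S^3$. Then $K=L'\cup L^\vee$ presents $S^3$, and $\sigma(K)=\sigma(L')-\sigma(L)$ by Novikov additivity. In this presentation of $S^3$, the link $L$ appears as the family $L^{\vee\vee}$ of 0-framed meridians of $L^\vee$. By Lemma~\ref{L:moves}(ii) and the previous paragraph,
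\[
F'(L'\cup T)=F'(K\cup L^{\vee\vee}\cup T)=\delta^{\sigma(K)}F'(L\cup T).\qedhere
\]
\end{proof}

We extend $\langle\_\rangle$ to disjoint unions by the tensor product of $\cE$.

\subsection{TQFTs}\label{S:universal}

A \textit{closed decorated surface} is a closed spin surface $\Sigma$ whose components have Arf invariant zero, with finitely many oriented framed $\cC$-labeled points and a Lagrangian $\ell\subset H_1(\Sigma;\mathbb{R})$. An \textit{admissible cobordism} is the spin diffeomorphism class, relative to the boundary, of a triple $(M,T,n)$. Here $M$ is a spin cobordism, $T$ is a bichrome graph, and $n\in\mathbb{Z}$ is the signature defect. We require $T$ to be admissible in each component that misses the incoming boundary. As in \cite{T94,D21}, the defect of a composite is
\begin{equation}\label{E:defect}
n+n'-\operatorname{mas}\big(M_*(\ell),\ell',(M')^*(\ell'')\big),
\end{equation}
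where $\operatorname{m as}$ is the Maslov index. It vanishes when two of its arguments coincide.

A \textit{vector} of $\Sigma$ is an admissible cobordism $\bM:\varnothing\to\Sigma$ in which inputs are allowed. A \textit{covector} is an admissible cobordism $\bM':\Sigma\to\varnothing$ in which outputs and coaction vertices are allowed. Write $e(\bM)$ for the tensor product of the labels of the ends. We define $\V(\Sigma)$ as the image, in the ind-completion of $\cE$, of the morphism
\[
\bigoplus_{\bM}e(\bM)\to\prod_{\bM'}e(\bM')
\]
with entries $\langle\bM'\circ\bM\rangle$. Thus the morphisms $[\bM]:e(\bM)\to\V(\Sigma)$ are jointly epic, the morphisms $[\bM']:\V(\Sigma)\to e(\bM')$ are jointly monic, and $\V(\varnothing)=\one$.

An input $e$ can be traded for an output $e^*$, and conversely, by means of a duality coupon. By Lemma~\ref{L:moves}, this transposes the invariant. Consequently, an admissible cobordism $\bW:\Sigma\to\Sigma'$ with inputs carries vectors to vectors and covectors to covectors. It induces a unique morphism
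\[
\V(\bW):\V(\Sigma)\ot e(\bW)\to\V(\Sigma')
\]
with $\V(\bW)([\bM]\ot\id)=[\bW\circ\bM]$, and this is compatible with composition. Applying this in each variable, we see that $[\bM_1]\ot[\bM_2]\mapsto[\bM_1\sqcup\bM_2]$ defines a morphism
\begin{equation}\label{E:lax}
\V(\Sigma_1)\ot\V(\Sigma_2)\to\V(\Sigma_1\sqcup\Sigma_2).
\end{equation}
By construction it is natural, associative, unital, and symmetric.

\section{2-Category of admissible spin cobordisms}\label{S:source}

Give $S^1$ the spin structure it inherits as the boundary of $D^2$. If $\Sigma$ is a spin cobordism between disjoint unions of copies of this circle, let $\hat\Sigma$ be the closed spin surface obtained by capping its boundary with discs.

\begin{definition}
The symmetric monoidal 2-category $\Csp_\cC$ is given as follows.
\begin{enumerate}
\item An object is a finite set $\Gamma$, which stands for $\Gamma\times S^1$.
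\item A 1-morphism is a spin cobordism $\Sigma$ with oriented framed $\cC$-labeled points and a maximal isotropic subspace $\ell\subset H_1(\Sigma;\mathbb{R})$, such that the components of $\hat\Sigma$ have Arf invariant zero.
\item A 2-morphism $\Sigma\Rightarrow\Sigma'$ is the class of a triple $(M,T,n)$, where $M$ is a spin cobordism with corners, $T$ is a bichrome graph without ends or coaction vertices, and $n\in\mathbb{Z}$. The graph must be admissible in each component of $M$ that misses $\Sigma$.
\end{enumerate}
Compositions are those of \cite[Section~3]{D21}. Horizontally, subspaces and defects are added. Vertically, defects obey \eqref{E:defect}. The tensor product is disjoint union.
\end{definition}

The condition in (ii) is preserved by composition, because gluing circles amounts to attaching spin 1-handles to capped surfaces. The sub-2-category without marked points and graphs is $\Csp$. Omitting spin structures and all parity conditions gives $\Cor_\cC$ and $\Cor$.

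\section{2-Category of algebras and bimodules}\label{S:target}

The objects of $\Alg(\cS)$ are algebras in $\cS$. Its 1-morphisms $B\to B'$ are $(B,B')$-bimodules, composed by relative tensor product, and its 2-morphisms are bimodule morphisms. We identify $B$ with the module category $\cS_B$, and a bimodule $M$ with the right exact functor $\_\ot_BM$.

Both $\Csp_\cC$ and $\Alg(\cS)$ underlie symmetric monoidal double categories with companions. The additional arrows are bijections in the first case and algebra morphisms in the second. By \cite{HS19}, a strong symmetric monoidal pseudo double functor between such double categories induces a symmetric monoidal 2-functor. So we will only have to provide:
\begin{enumerate}
\item compatible symmetric monoidal functors, one on objects and their bijections, and one on surfaces and the cobordisms between them;
\item natural invertible compositors and unitors that are associative and unital, and that respect tensor products.
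\end{enumerate}

\section{Connection, cutting, and gluing}\label{S:gluing}

In this section we compute $\V$. A closed component of a vector or covector only contributes a morphism of $\cE$ as a factor, so we will ignore such components.

\begin{lemma}\label{L:connection}
Let $M_0$ be a connected spin $3$-manifold with boundary $\Sigma\neq\varnothing$. Every connected vector of $\Sigma$ has the same class as a vector with underlying manifold $M_0$ and a blue graph.
\end{lemma}

\begin{proof}
Let $M$ underlie the vector. Since $\Omega_3^{\mathrm{spin}}=0$, there is a connected spin cobordism from $M_0$ to $M$ relative to $\Sigma$. Cancel its 0-handles and 4-handles, and trade its 1-handles and 3-handles for 2-handles by spin surgeries on circles. Then $M$ is obtained from $M_0$ by surgery on an even link. Add this link to the graph, in red.

After composing with any covector, the two closed manifolds are presented by the same bichrome graph. Their exponents $n-\sigma$ differ by an integer that does not depend on the covector. This is the standard property of \eqref{E:defect} that follows from Wall's non-additivity theorem, see \cite[Chapter~IV]{T94} and \cite[Lemma~6.1]{D21}. We absorb this integer into the defect, and remove red components by Lemma~\ref{L:moves}(iii).
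\end{proof}

Let $S^2_X$ be the standard sphere with a row of marked points whose labels, dualized at negative points, have tensor product $X$. For $u:e\to P$ and $f:P\to X$, with $P$ projective, let $\bB(u,f)$ be the ball containing these two coupons and an input $e$.

\begin{lemma}\label{L:sphere}
There is an isomorphism $\V(S^2_X)\cong Q(X)$ under which
\[
[\bB(u,f)]=Q(f)N_P^{-1}u,
\]
and under which a graph $T\subset D^2\times I\subset S^2\times I$ acts by $Q(F(T))$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:connection} and skein relations, the classes $[\bB(u,f)]$ are jointly epic. The ball with the coupon $X\to Q(X)$ and an output is a covector, and defines a morphism $\beta:\V(S^2_X)\to Q(X)$. Lemma~\ref{L:renormalized} gives $\beta[\bB(u,f)]=Q(f)N_P^{-1}u$. Taking $f$ epic and $e=R(P)$, we see that $\beta$ is epic.

Any covector has a surgery presentation in a ball, which evaluates to some $v:X\to e'$. Its pairing with $\bB(u,f)$ is $vQ(f)N_P^{-1}u$, times a fixed power of $\delta$. So every covector factors through $\beta$, and $\beta$ is monic. The last claim follows from the displayed formula.
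\end{proof}

Suppose that a marked point $(+,G)$ of $\Sigma$ is equipped with a spin frame of the vertical ribbon through it. The cylinder with the coupon $A\ot G\to G$ on this ribbon, and an input $A$ carrying this frame, defines a left action of $A$ on $\V(\Sigma)$. A spin framed point $(-,G)$ gives a right action in the same way. On $S^2_X$ we use the standard spin frame at positive points, and its transport along the cap representing $\ev_G$ at negative ones. These actions are then the ones induced from $G$ and $G^*$.

Given one point of each kind, let $\bU:\Sigma\to\Sigma^\#$ be the cylinder with a 1-handle attached at the two points, and with the two ribbons joined along its core. The spin structure of the handle is the one for which the spin frames match. We give $\bU$ defect zero, and $\Sigma^\#$ the push-forward Lagrangian. Since the coupon slides along the core, $\V(\bU)$ coequalizes the two actions.

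Attaching $g$ such handles gives a cobordism $\bH:S^2_{(G^*\ot G)^{\ot g}\ot X}\to\Sigma_g$. Connected spin surfaces are classified by genus and Arf invariant, and a twist around a marked point changes its spin frame. So, up to an invertible cobordism, every connected closed decorated surface is of the form $\Sigma_g$, compatibly with any given spin frames at its marked points.

\begin{lemma}\label{L:genus}
The morphism $\V(\bH)$ induces an isomorphism $Q(\cL^{\ot g}\ot X)\to\V(\Sigma_g)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:sphere}, by \eqref{E:L}, and by right exactness of $Q$, it induces a morphism $\Phi$ as in the statement.

Every vector can be represented by a blue graph in the handlebody obtained by filling the sphere of $\bH$. Pull a projective edge across the cocore of each handle, and fuse all edges crossing it into one, whose label is projective. The identity of this label is a sum of morphisms that factor through $G$. The vector thus becomes a sum of vectors that factor through $\bH$, and $\Phi$ is epic.

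Now embed $\bH$ in $S^2\times I$ as a regular neighborhood of the lower sphere and of $g$ standard caps. Encircle each handle with a red 0-framed meridian, carrying a coaction vertex whose blue edge runs to the upper sphere. The complement of $\bH$, followed by the covector $\beta$, is a covector of $\Sigma_g$. Its composite with $\Phi$ is, up to a power of $\delta$, the morphism $Q(\mathsf{S}^{\ot g}\ot\id_X)$, where
\[
\mathsf{S}=(\omega\ot\id)(\id\ot\Delta\Lambda):\cL\to\cL.
\]
Since $\omega$ and $\Delta\Lambda$ are non-degenerate, $\mathsf{S}$ is invertible. So $\Phi$ is monic.
\end{proof}

Suppose next that a sphere in a closed admissible $\bM$ meets the graph in a single point, on an edge with projective label $P$. Cut along the sphere and cap off with balls. Terminate one half of the edge with the coupon $P\to Q(P)$ and an output. Start the other half with an input and the coupon $R(P)\to P$. Both ends inherit a spin frame from one chosen at the intersection point. Call the result $\bM_{\mathrm{cut}}$, keeping the total defect.

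\begin{lemma}\label{L:cutting}
The invariant $\langle\bM\rangle$ is obtained from $\langle\bM_{\mathrm{cut}}\rangle$ by contracting the new output with the new input along $N_P$.
\end{lemma}

\begin{proof}
We may suppose that $\bM$ is connected. If the sphere separates, we can arrange by duality that the old ends are inputs on the first side and outputs on the second. Surgery presentations of the two sides evaluate to $u:e\to P$ and $v:P\to e'$, and signatures add. By Lemma~\ref{L:renormalized}, the claim is the identity
\[
vN_P^{-1}u=(vN_P^{-1})N_P(N_P^{-1}u).
\]

Otherwise, take an even presentation of $\bM_{\mathrm{cut}}$, and move the new ends until they face each other with equal spin frames. Restoring the edge and encircling it with a 0-framed unknot gives an even presentation of $\bM$ with the same signature. The unknot evaluates to $\lambda_P$, which is the composite of $P\to Q(P)$, of $N_P$, and of $R(P)\to P$. The last claim of Lemma~\ref{L:moves} concludes the proof.
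\end{proof}

\begin{proposition}\label{P:TQFT}
The object $\V(\Sigma)$ belongs to $\cE$, and \eqref{E:lax} is an isomorphism.
\end{proposition}

\begin{proof}
Consider a component of a vector of $\Sigma_1\sqcup\Sigma_2$ that meets both surfaces. Each of its boundary components bounds a spin manifold. By Lemma~\ref{L:connection}, we may therefore replace it by a connected sum $M_1\#M_2$ with $\partial M_j\subset\Sigma_j$ and a blue graph. Pull a projective edge across the separating sphere, fuse, and apply Lemma~\ref{L:cutting}. Cutting along a sphere does not affect Lagrangians, so the lemma applies uniformly to all covectors. After trading the output for an input, we find that the class of the vector factors through that of a disjoint union. Doing this for each such component shows that \eqref{E:lax} is epic.

By Lemma~\ref{L:genus} and induction, every $\V(\Sigma)$ belongs to $\cE$. Finitely many covectors therefore embed $\V(\Sigma_j)$ into an object of $\cE$. The tensor product of these two embeddings is monic and factors through \eqref{E:lax}, which is thus monic.
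\end{proof}

\begin{lemma}\label{L:gluing}
The morphism $\V(\bU):\V(\Sigma)\to\V(\Sigma^\#)$ is the coequalizer of the two actions of $A$.
\end{lemma}

\begin{proof}
By Proposition~\ref{P:TQFT}, we may suppose that $\Sigma^\#$ is connected. If $\Sigma$ is connected of genus $g$, the claim follows from Lemma~\ref{L:genus} in genus $g$ and $g+1$, and from \eqref{E:L}.

Suppose that $\Sigma$ has two components. Handle attachments commute, and so do coequalizers, so the first case reduces us to $\Sigma=S^2_{X\ot G^*}\sqcup S^2_{G\ot Y}$. We claim that $\V(\bU)$ is the composite
\begin{equation}\label{E:compose}
Q(X\ot G^*)\ot Q(G\ot Y)\xrightarrow{N\ot\id}Q([G,X]\ot G\ot Y)\to Q(X\ot Y).
\end{equation}
Take $u_1:e_1\to X\ot G^*$ and $u_2:e_2\to G\ot Y$. The balls $\bB(u_j,\id)$ have classes $N^{-1}u_j$. The cobordism $\bU$ joins them into $\bB(\id\ot u_2,f\ot\id_Y)$, where $f:e_1\ot G\to X$ is the transpose of $u_1$. The class of this ball is $Q(f\ot\id)(\id\ot N^{-1}u_2)$, which proves the claim. By Lemma~\ref{L:norm} and \eqref{E:Morita}, the composite \eqref{E:compose} is the required coequalizer.
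\end{proof}

\section{Monoidality}\label{S:monoidality}

We can now define the ETQFT. If $\Sigma:\Gamma\to\Gamma'$ is a 1-morphism, we mark the centers of the caps of $\hat\Sigma$ by $(+,G)$ for incoming circles and by $(-,G)$ for outgoing ones. We fix spin frames on the two standard caps so that $\bU$ reproduces the gluing of standard spin circles.

On the capped identity cylinder, the two frames match along the standard arc in the ball. Indeed, their discrepancy is a sign which is multiplicative under gluing, and the identity cylinder is idempotent. So this surface is $S^2_{G\ot G^*}$, with its standard frames.

The group $H_1(\hat\Sigma)$ is the quotient of $H_1(\Sigma)$ by the boundary classes, which belong to $\ell$. So $\ell$ gives a Lagrangian of $\hat\Sigma$. For a 2-morphism $\bM$, we obtain an admissible cobordism $\hat\bM$ by filling the vertical boundary with solid cylinders, whose cores are labeled by $G$. Set
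\[
\bfZ_\cC(\Gamma)=A^{\ot\Gamma},\qquad\bfZ_\cC(\Sigma)=\V(\hat\Sigma),\qquad\bfZ_\cC(\bM)=\V(\hat\bM).
\]
The actions at the caps make $\bfZ_\cC(\Sigma)$ a bimodule. The morphism $\bfZ_\cC(\bM)$ respects them, because coupons slide along the cores.

\begin{theorem}\label{T:ribbon}
These assignments extend to a symmetric monoidal $2$-functor $\bfZ_\cC:\Csp_\cC\to\Alg(\cE)$.
\end{theorem}

\begin{proof}
We provide the data listed in Section~\ref{S:target}. Capping divides all first homology groups by boundary classes, which lie in all the Lagrangians involved and in the radical of the intersection form. It therefore preserves Maslov indices and vertical composition. It also commutes with disjoint unions and with bijections of circles. Together with Proposition~\ref{P:TQFT}, this gives (i).

For $\Sigma:\Gamma\to\Gamma'$ and $\Sigma':\Gamma'\to\Gamma''$, attaching one handle for each element of $\Gamma'$ gives a cobordism
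\[
\bU_{\Sigma,\Sigma'}:\hat\Sigma\sqcup\hat\Sigma'\to\widehat{\Sigma'\circ\Sigma}.
\]
By Lemma~\ref{L:gluing}, it induces an isomorphism of bimodules
\[
\bfZ_\cC(\Sigma)\ot_{A^{\ot\Gamma'}}\bfZ_\cC(\Sigma')\to\bfZ_\cC(\Sigma'\circ\Sigma),
\]
which we take as compositor. The unitor of a circle is the class of $\bB(u,\id)$, where $u:A\to G\ot G^*$ is the inclusion. It equals $N_{G\ot G^*}^{-1}$, so it is an isomorphism of bimodules.

The two Lagrangians on the boundary of $\bU_{\Sigma,\Sigma'}$ are carried to each other by push-forward and pull-back. By \eqref{E:defect}, composing with $\bU_{\Sigma,\Sigma'}$ on either side creates no Maslov term. So it is enough to check each axiom on decorated spin manifolds.

For naturality, let $\bM:\Sigma_0\Rightarrow\Sigma_1$ and $\bM':\Sigma'_0\Rightarrow\Sigma'_1$. Then
\[
\widehat{\bM'\circ\bM}\circ\bU_{\Sigma_0,\Sigma'_0}=\bU_{\Sigma_1,\Sigma'_1}\circ(\hat\bM\sqcup\hat\bM').
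\]
Indeed, near each circle of $\Gamma'$, both sides are obtained by attaching $D^2\times[0,3]$, with core labeled by $G$, to $M$ along $S^1\times[0,1]$ and to $M'$ along $S^1\times[2,3]$.

Associativity holds because disjoint handles can be attached in either order. In the unit axioms, the ball cancels the handle and leaves a cylinder with a coupon. This coupon is $(\id\ot\ev_G)(u\ot\id)$ or $(\ev_G\ot\id)(\id\ot u)$, that is, the action of $A$ on $G$ or on $G^*$, as required. Finally, the handles and balls for a disjoint union are the disjoint unions of those for its parts. So compositors and unitors commute with \eqref{E:lax}, which completes (ii).
\end{proof}

\section{Identification of the image}\label{S:image}

\subsection{Circle category}

\begin{proposition}\label{P:circle}
The functor $[G,\_]$ is a braided equivalence from $\cC$ to the circle category of $\bfZ_\cC$. Under it, the standard connected surface of genus $g$ with $n$ incoming circles, one outgoing circle, and a point $(+,X)$ gives the functor
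\[
(X_1,\dots,X_n)\mapsto\cL^{\ot g}\ot X\ot X_1\ot\dots\ot X_n.
\]
The disc from $S^1$ to $\varnothing$ gives $Q:\cC\to\cE$.
\end{proposition}

\begin{proof}
Put $Y=\cL^{\ot g}\ot X\ot G^{\ot n}$. By Lemma~\ref{L:genus}, the bimodule of the first surface is $Q(Y\ot G^*)$, which $N$ identifies with $[G,Y]$. The bimodule of the second is $Q(G)$. Both formulas follow from \eqref{E:Morita}.

For planar surfaces, \eqref{E:compose} and the naturality of $N$ identify compositors with composition of internal Homs. So the induced monoidal structure is that of $\cC$. The cobordism that exchanges the two holes of a pair of pants, without rotating them, caps off to a crossing of two edges labeled by $G$. By Lemma~\ref{L:sphere} it acts through $c_{G,G}$, which determines the braiding.
\end{proof}

\subsection{Categories without a twist}\label{S:braided}

\begin{proof}[Proof of Theorem~\ref{T:main}]
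The ribbon case is Theorem~\ref{T:ribbon} together with Proposition~\ref{P:circle}. Let $\cB$ be any finite braided tensor category, with M\"uger center $\cE$. We adjoin a twist, as Reshetikhin and Turaev do for Hopf algebras \cite{RT90}.

The equation $\ev_Xm_{X^*,X}(\id\ot w_X)=\ev_X$ defines the canonical double twist of a rigid braided category. It is a natural automorphism, with $w_{X\ot Y}=m_{X,Y}^2(w_X\ot w_Y)$ and $w_{X^*}=w_X^*$. Let $\tilde\cB$ be the category of pairs $(X,t)$, where $t$ is an automorphism of $X$ with $t^2=w_X$. Put
\[
(X,t)\ot(Y,t')=(X\ot Y,m_{X,Y}(t\ot t')),\quad(X,t)^*=(X^*,t^*),\quad\theta_{(X,t)}=t.
\]
With the braiding of $\cB$, this is a ribbon category. The forgetful functor $U:\tilde\cB\to\cB$ has a left adjoint, which sends $X$ to $X\oplus X$ with $t=\left(\begin{smallmatrix}0&w_X\\ \id&0\end{smallmatrix}\right)$. So $\tilde\cB$ is finite, and it has a projective generator $\tilde G$ such that $U\tilde G$ is a projective generator of $\cB$.

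Every object of $\cB$ is a summand of an object in the image of $U$. So the M\"uger center $\tilde\cE$ of $\tilde\cB$ consists of the pairs with transparent underlying object. As $R(X)$ is stable under $t$, the functor $U$ commutes with $R$, and hence with internal Homs. It restricts to an exact symmetric monoidal functor $\tilde\cE\to\cE$. Compose $\bfZ_{\tilde\cB}$ with the induced 2-functor $\Alg(\tilde\cE)\to\Alg(\cE)$. The circle is sent to $[U\tilde G,U\tilde G]$, whose modules form $\cB$. The description of planar surfaces in the proof of Proposition~\ref{P:circle} is preserved by $U$, so this equivalence is braided.
\end{proof}

\begin{corollary}\label{C:unimodular}
In characteristic other than $2$, a finite braided tensor category and its M\"uger center have the same distinguished invertible object. In particular, one is unimodular if and only if the other is.
\end{corollary}

\begin{proof}
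Let $P$ be the projective cover of $\one$. Lemma~\ref{L:norm}, applied to $\tilde\cB$, gives $Q(P)^{\oplus2}\cong R(P)^{\oplus2}$, and so $Q(P)\cong R(P)$. Now $Q(P)$ is the projective cover of $\one$ in $\cE$. Being isomorphic to a non-zero subobject of $P$, it has the same simple socle as $P$. These socles determine the two distinguished invertible objects.
\end{proof}

\subsection{Oriented theories}\label{S:oriented}

\begin{proof}[Proof of Theorem~\ref{T:oriented}]
Suppose that $\theta$ is the identity on $\cE$. Then transparent edges do not detect framings, so ends need no spin frames, and red components of any framing satisfy \eqref{E:balanced}. Proposition~\ref{P:alpha} applies in every characteristic. By \eqref{E:Gauss} below, the red unknots of framing $\pm1$ have values $\Delta_\pm$ with $\Delta_+\Delta_-=1$. Take $\delta=\Delta_+$. Kirby's theorem \cite{K78} gives $F(K)=\delta^{\sigma(K)}$ for every link presenting $S^3$. With this in place of Sawin's theorem, and $\Omega_3=0$ in Lemma~\ref{L:connection}, the proofs of Theorem~\ref{T:ribbon} and Proposition~\ref{P:circle} apply with spin structures and parity conditions deleted.

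Conversely, let $\bfZ:\Cor\to\Alg(\cS)$ have circle category $\cC$. The Dehn twist of the cylinder gives a natural automorphism $\theta$, and the mapping class group of the pair of pants gives $\theta_{X\ot Y}=m_{X,Y}(\theta_X\ot\theta_Y)$.

The disc $\bar D:S^1\to\varnothing$ is left adjoint to the disc $D:\varnothing\to S^1$. The unit and counit are a 2-handle and a 3-handle, which are admissible. So $\ev_X$ factors through the unit of this adjunction at $X^*\ot X$. The two boundary twists of an annulus are isotopic, so $\theta_{X^*}\ot\id$ and $\id\ot\theta_X$ have the same image under $\bfZ(\bar D)$. It follows that $\theta_{X^*}=\theta_X^*$, and $\theta$ is a ribbon twist.

Now let $e$ be transparent, and let $\Sigma:S^1\to S^1$ be connected of genus one. Then $\bfZ(\Sigma)(e)\cong e\ot Y$, where $Y$ is the object assigned to the one-holed torus. A cancelling pair of handles exhibits $\one$ as a retract of $Y$, so $Y\neq0$.

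Choose non-separating curves $a_1$ and $a_2$ that bound a pair of pants together with the incoming circle, and a curve $b$ that meets each of them once. Take the Lagrangian containing $a_1$. Denote the actions of the three Dehn twists on $e\ot Y$ by the same letters. Since $\theta_{e\ot X}=\theta_e\ot\theta_X$ for every $X$, we have $a_2=za_1$ with $z=\theta_e\ot\id_Y$. By naturality, $z$ commutes with $a_1$ and $b$. The braid relations give
\[
a_jba_j=\kappa\,ba_jb\qquad(j=1,2),
\]
where the non-zero scalar $\kappa$ accounts for defects. It is the same for both values of $j$, because $a_1$ and $a_2$ are homologous in $\hat\Sigma$. Hence $z^2=z$. So $z=\id$, and $\theta_e=\id$.
\end{proof}

Finally, let $\cC$ be modular. A surface $\Sigma_0:\varnothing\to\Gamma$ with a projective label on each component has a right adjoint in $\Cor_\cC$, since the unit and counit, both supported on $\Sigma_0\times I$, are admissible. So $\bfZ_\cC(\Sigma_0)$ is a projective module. If $\Sigma$ is admissible in the sense of \cite{D21}, then capping its incoming circles with $G$-labeled discs gives such a surface. Hence $\bfZ_\cC(\Sigma)$ preserves projective modules. Restricting to them gives an ETQFT on the source of \cite{D21}, with values in complete linear categories and with circle category $\Proj(\cC)$. This is the statement of \cite[Theorem~1.1]{D21}.

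\appendix

\section{The object of integrals}\label{A:alpha}

We prove Proposition~\ref{P:alpha}, using only what precedes it in Section~\ref{S:coend}.

Let $\cL_-$ be the quotient algebra of $\cF$ defined by \eqref{E:balanced} with $\ev_e(\id\ot\theta_e)$ in place of $\ev_e$. Define an automorphism $\tau$ of $\cF$ by $\tau i_X=i_X(\id\ot\theta_X)$. Both $\tau$ and $\tau^{-1}$ induce isomorphisms $\cL\to\cL_-$. Put
\[
\gamma=\tau\Lambda:\alpha\to\cL_-.
\]

\begin{lemma}\label{L:gamma}
The morphism $\mu(\gamma\ot\id):\alpha\ot\cL_-\to\cL_-$ is invertible.
\end{lemma}

\begin{proof}
Naturality of $\theta$ gives
\[
(\theta_{X\ot Y}\ot\id)\,m_{X\ot Y,Y^*}(\id_X\ot\coev_Y)=\theta_X\ot(\id\ot\theta_{Y^*}^{-1})\coev_Y.
\]
Evaluating on $i_X\ot i_Y$, we deduce that
\[
\mu(\tau\ot\tau^{-1})=(\tau\ot\omega)(\Delta\ot\id)(\mu\ot\id)(\id\ot\Delta).
\]
This descends to an identity of morphisms $\cL\ot\cL\to\cL_-$. Inserting $\Lambda$ in the first factor gives
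\begin{equation}\label{E:gamma}
\mu(\gamma\ot\tau^{-1})=(\tau\ot\omega)(\Delta\Lambda\ot\id).
\end{equation}
The right-hand side is invertible, since $\omega$ and $\Delta\Lambda$ are non-degenerate.
\end{proof}

\begin{lemma}\label{L:transparent}
The object $\alpha$ is transparent, $\theta_\alpha=\id$, and $\alpha\ot\alpha\cong\one$.
\end{lemma}

\begin{proof}
The object of integrals of the dual Hopf algebra is $\alpha^*$, so the last claim follows from the non-degeneracy of $\omega$.

Given $X$ and $Y$, let $u:e\to X\ot Y$ be the inclusion of $R(X\ot Y)$, and write $\lambda_{X\ot Y}=(u\ot\id_\alpha)v$. Put $k=\theta_X\ot\theta_Y^{-1}$. Naturality of $\theta$, applied to the transpose $e\ot Y^*\to X$ of $u$, gives $ku=u\theta_e$. Naturality of $\lambda$ then gives $vk=(\theta_e\ot\id_\alpha)v$. So the transpose $v':X\to e\ot\alpha\ot Y^*$ of $v$ satisfies
\[
(\theta_e\ot\id_\alpha\ot\theta_{Y^*})v'=v'\theta_X=(\theta_e\ot\theta_{\alpha\ot Y^*})v'.
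\]
Write $\theta_{\alpha\ot Y^*}-\id_\alpha\ot\theta_{Y^*}=\id_\alpha\ot f^*$. We have shown that $\lambda_{X\ot Y}(\id\ot f)=0$ for all $X$. By non-degeneracy of $\lambda\mu$, this forces $i_Y(\id\ot f)=0$, and applying $\varepsilon$ gives $f=0$. Thus $\theta_{\alpha\ot Y}=\id\ot\theta_Y$ for all $Y$, which proves the first two claims.
\end{proof}

A \textit{trace} on an algebra $B$ in $\cE$, with product $\mu_B$, is a morphism $t:B\to H$ of $\cE$ such that $t\mu_B=t\mu_Bc_{B,B}$.

\begin{lemma}\label{L:trace}
Every non-zero algebra in $\cE$ has a non-zero trace.
\end{lemma}

\begin{proof}
Passing to a quotient, we may suppose that $B$ is simple. Simple algebras in finite tensor categories have exact module categories \cite{CST25}. So $B$-bimodules form a finite tensor category, which receives the tensor functor $e\mapsto e\ot B$. Let $\mathcal{I}$ be its image, that is, the subcategory of subquotients of the objects $e\ot B$.

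Surjective tensor functors preserve projectives \cite[Theorem~6.1.16]{EGNO15}. Hence every object of $\mathcal{I}$ is a quotient of some $e\ot B$, and the right adjoint is exact and faithful on $\mathcal{I}$. It sends $B$ to its center $Z$. By monadicity, $\_\ot_ZB$ is a tensor equivalence $\cE_Z\to\mathcal{I}$.

The category $\cE_B$ is exact over $\cE_Z$, because projective $Z$-modules are summands of those induced from projective objects of $\cE$. The corresponding dual category consists of the bimodules on which the two actions of $Z$ agree. It contains $\mathcal{I}$ and has the same Frobenius--Perron dimension, so it equals $\mathcal{I}$ \cite[Corollary~7.16.7 and Proposition~6.3.3]{EGNO15}. In particular, $B^*$ belongs to $\mathcal{I}$, and there is a non-zero bimodule morphism $e\ot B\to B^*$. Its restriction $e\to B^*$ is central, and transposes to a non-zero trace $B\to e^*$.
\end{proof}

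\begin{proof}[Proof of Proposition~\ref{P:alpha}]
If $\theta$ is the identity on $\cE$, then $\cL_-=\cL$. Applying $\varepsilon$ to \eqref{E:gamma} gives
\begin{equation}\label{E:Gauss}
\varepsilon\tau\Lambda\ot\varepsilon\tau^{-1}=\omega(\tau\Lambda\ot\id).
\end{equation}
The right-hand side is non-zero, so $\varepsilon\tau\Lambda:\alpha\to\one$ is an isomorphism. With the normalization of Section~\ref{S:coend}, evaluating \eqref{E:Gauss} on $\Lambda$ gives $\Delta_+\Delta_-=\lambda\tau\Lambda=1$. Here $\lambda\tau=\lambda$ because $\lambda_X$ has transparent image.

Now let $\theta$ be arbitrary and $\operatorname{char}\Bbbk\neq2$. Suppose that $\alpha\not\cong\one$.

\smallskip\noindent\textit{Step 1: a non-zero trace.}
Embed $\cC$ in its Drinfeld center $\cZ$ by means of the braiding. The pivotal structure of $\cC$ lifts to $\cZ$. So $\theta$ extends to a natural automorphism of $\id_\cZ$ that still satisfies $\theta_{W\ot W'}=m_{W,W'}(\theta_W\ot\theta_{W'})$.

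Double braiding with $\alpha$ is an involution of $\id_\cZ$, by Lemma~\ref{L:transparent}. It is non-trivial, because $\cZ$ has trivial M\"uger center \cite{ENO04,Sh19}. Let $\cW$ be the non-zero summand of $\cZ$ on which it equals $-1$. Since $\alpha$ is transparent in $\cC$, this summand is stable under tensoring with $\cC$, and
\begin{equation}\label{E:sign}
\theta_{\alpha\ot W}=-\id_\alpha\ot\theta_W\qquad(W\in\cW).
\end{equation}

Apply Lemma~\ref{L:trace} to the internal endomorphism algebra, over $\cE$, of a projective generator of $\cW$. Extend the trace to direct sums and summands in the usual way. For every projective $W\in\cW$ and every $f:e\ot W\to W$, we obtain a morphism $t(f):e\to H$, natural in $e$ and not always zero. It is cyclic, in the sense that
\[
t\big(f'(\id\ot f)\big)=t\big(f(\id\ot f')\big)\,c_{e',e}
\]
for all $f:e\ot W\to W'$ and $f':e'\ot W'\to W$. Take $W'=e''\ot W$, and express its identity through $\coev_{e''}$ and $\ev_{e''}$. Cyclicity then shows that the trace of a morphism on $e''\ot W$ is the trace of its symmetric partial trace over $e''$.

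\smallskip\noindent\textit{Step 2: coefficients in $\cL_-$.}
Let $W\in\cW$ be projective, and let $\varphi:e\ot W\to\cF\ot W$. Since $e\ot W$ is projective, $\varphi$ lifts to a morphism into $X^*\ot X\ot W$ for some $X\in\cC$. Using the right evaluation of $X$, transpose the lift to
\[
\tilde\varphi:e\ot(X\ot W)\to X\ot W,
\]
and put $\{\varphi\}=t(\tilde\varphi)$. This is well defined, because $t$ is cyclic and the exact functor $\cZ(e\ot W,\_\ot W)$ preserves the coend.

The symmetric partial trace over a transparent object differs from the pivotal one by its twist. So the last property in Step~1 says that $\{\_\}$ vanishes on the relations defining $\cL_-$. Hence $\{\varphi\}$ is defined for all $\varphi:e\ot W\to\cL_-\ot W$, and $\{\eta\ot f\}=t(f)$.

\smallskip\noindent\textit{Step 3: vanishing on $\gamma$.}
Put $k=m_{e,W}(\theta_e\ot\id_W)$, so that $\theta_{e\ot W}=k(\id\ot\theta_W)$. Conjugating $\tilde\varphi$ by $\theta_{X\ot W}$ does not change its trace. By naturality of $\theta$, and since $m_{e,X}=\id$, this gives
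\[
\{\varphi\}=\{\varphi k\}.
\]
Conjugating by $\id_X\ot\theta_W$ instead gives
\[
\{\varphi\}=\{(\id\ot\theta_W)\varphi(\id\ot\theta_W^{-1})\}.
\]
Suppose that $\varphi=(\gamma\ot\id)\psi$ with $\psi:e\ot W\to\alpha\ot W$. By \eqref{E:sign} and naturality, $(\id\ot\theta_W)\psi(\id\ot\theta_W^{-1})=-\psi k$. The two identities give $\{\varphi\}=-\{\varphi\}$, so $\{\varphi\}=0$.

\smallskip\noindent\textit{Step 4: conclusion.}
Let $\varphi:e\ot W\to\cL_-\ot W$ be arbitrary. By Lemma~\ref{L:gamma} and projectivity, we can write
\[
\varphi=\big(\mu(\gamma\ot i_G)\ot\id_W\big)\chi,\qquad\chi:e\ot W\to\alpha\ot G^*\ot G\ot W.
\]
Braid $G^*$ past $\alpha$ and transpose it, obtaining $\psi:e\ot(G\ot W)\to\alpha\ot(G\ot W)$. The formula $\mu(i_X\ot i_G)=i_{X\ot G}(c_{X^*\ot X,G^*}\ot\id)$ shows that $\{\varphi\}=\{(\gamma\ot\id)\psi\}$. Since $G\ot W$ is a projective object of $\cW$, this is zero by Step~3. Taking $\varphi=\eta\ot f$, we find that $t$ vanishes identically, contrary to Step~1.
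\end{proof}

\end{document}
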